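\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Example}{Example}[subsection]
\def\Proof{\par\noindent{\bf Proof: }}
\def\Done{\hfill\rule{0.5em}{0.5em}}

\def\VH{\mathbf{H}}
\def\VP{\mathbf{P}}
\def\VQ{\mathbf{Q}}
\def\IR{\mathsf{IR}}
\def\im{\mathsf{im}}
\def\RES{[\mathsf{r}]}
\def\CWC{[\mathsf{cwc}]}
\def\DIV{[\mathsf{div}]}
\def\N#1{[\mathsf{n}_{#1}]}

\title{On Double Negation in Hoops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bounded hoops generalise both Heyting algebras and MV-algebras. Arthan and
Oliva showed that double negation is an endomorphism of every bounded hoop and
that its image is the largest involutive quotient. We give a short proof of
this theorem from the axioms. It uses the characteristic law of hoops three
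times and needs no structure theory, case analysis or derived connectives.
The main point is that preservation of the monoid operation follows in a few
lines from the density lemma that also gives preservation of implication.
\end{abstract}

\section{Introduction}

Bounded hoops are the algebras of an intuitionistic fragment of
{\L}ukasiewicz logic. In \cite[Theorem~5.1.1]{AO-hoops}, Arthan and Oliva prove
that the mapping $\delta(x) = \lnot\lnot x$ on a bounded hoop satisfies
\[
\delta(x + y) = \delta(x) + \delta(y)
\qquad\qquad
\delta(x \to y) = \delta(x) \to \delta(y),
\]
and they identify its image with the involutive replica of the hoop. Here $+$
stands for conjunction. The difficulty is that $+$ need not be idempotent, so
the usual arguments for Heyting algebras, which use an assumption twice, are
not available.

The proof in \cite{AO-hoops} derives both equations from a de Morgan identity.
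That identity is checked by cases, using Birkhoff's subdirect representation
theorem and Blok and Ferreirim's description of the subdirectly irreducible
hoops~\cite{BF}. Arthan and Oliva have also given syntactic proofs
\cite{AO-affine,AO-negative}, which organise derivations found by Prover9 into
a series of lemmas about four derived connectives. See \cite{AO-prover9} for
their account of that process and \cite{AU,AO-semantics} for later appearances
of the result.

The equation for $\to$ belongs to the established theory of Glivenko theorems.
It is governed by the identity $\delta(\delta(x) \to x) = 0$, whose role was
identified by Cignoli and Torrens \cite{CT03,CT04}; see also \cite{GO} and,
for good pseudo-hoops, \cite[Corollary~2.8]{Ciungu}. The associated
decomposition of $x$ into $\delta(x)$ and $\delta(x) \to x$ is familiar from
Heyting algebras and BL-algebras (see, e.g., \cite[Lemma~2.5]{Giustarini}).
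We prove these facts below, but claim no novelty for them. Our contribution is
the argument for $+$, which we have not seen elsewhere.

Section~\ref{sec:background} fixes the notation and derives the rules for
negation that follow from residuation alone. Section~\ref{sec:dn} proves one
lemma about hoops and then the theorem. As applications, we recover the
de Morgan identity and the agreement of the Kolmogorov, Gentzen and Glivenko
translations. The only outside result used in the proofs is the first
isomorphism theorem.

\section{Background}\label{sec:background}

We keep the additive notation of \cite{AO-hoops}: $0$ is truth, $1$ is
falsehood and $x \ge y$ says that $x$ entails $y$. The operation $+$ binds more
tightly than $\to$.

\subsection{Pocrims and Hoops}

\begin{Definition}
A {\em bounded pocrim} is an algebra $(P; 0, 1, +, \to)$ with a partial order
$\ge$ such that $(P; 0, +)$ is a commutative monoid, $+$ is monotonic, $0$ is
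the least element, $1$ is the greatest element and
\begin{align*}
x + y \ge z \quad\mbox{iff}\quad x \ge y \to z. \tag*{$\RES$}
\end{align*}
It is a {\em bounded hoop} if it also satisfies
\begin{align*}
x + (x \to y) = y + (y \to x). \tag*{$\CWC$}
\end{align*}
\end{Definition}

By $\RES$, we have $x + (x \to y) \ge y$, and $x \ge y$ holds iff
$x \to y = 0$. Also $\to$ reverses order in its first argument and preserves it
in its second: if $x' \ge x$ and $y \ge y'$, then $x' + (x \to y) \ge y'$, so
$x \to y \ge x' \to y'$.

We will only need $\CWC$ when $x \to y = 0$, where it becomes the law of
{\em divisibility}:
\begin{align*}
\mbox{if $x \ge y$, then $x = y + (y \to x)$.} \tag*{$\DIV$}
\end{align*}

\subsection{Negation in Pocrims}

In a bounded pocrim, put $\lnot x = x \to 1$ and $\delta(x) = \lnot\lnot x$.
By the remarks above, $\lnot$ reverses order, $\delta$ preserves order and
$x + \lnot x = 1$, whence $x \ge \delta(x)$ by $\RES$. Also $\lnot 0 = 1$ and
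$\lnot 1 = 0$. The pocrim is {\em involutive} if $\delta$ is the identity.
An element $d$ is {\em dense} if $\lnot d = 1$.

\begin{Lemma}
The following hold in any bounded pocrim:
\begin{align*}
&\lnot(x + y) = x \to \lnot y = y \to \lnot x \tag*{$\N1$}\\
&\delta(\lnot x) = \lnot\delta(x) = \lnot x,
   \mbox{ and hence } \delta(\delta(x)) = \delta(x) \tag*{$\N2$}\\
&\lnot(\delta(x) + y) = \lnot(x + y) \tag*{$\N3$}\\
&\mbox{if $d$ is dense, then } d \to \lnot x = \lnot(x + d) = \lnot x.
   \tag*{$\N4$}
\end{align*}
\end{Lemma}
\Proof
By $\RES$, each term in $\N1$ is the least $u$ with $u + x + y \ge 1$.
Negating $x \ge \delta(x)$ gives $\lnot\lnot\lnot x \ge \lnot x$, and
substituting $\lnot x$ for $x$ in it gives the reverse inequality. This proves
$\N2$. By $\N1$ and $\N2$, both sides of $\N3$ equal $y \to \lnot x$. Finally,
$\N4$ is $\N1$ with $y = d$, since $x \to \lnot d = x \to 1 = \lnot x$.
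\Done

\section{The Double Negation Mapping}\label{sec:dn}

\subsection{The homomorphism theorem}

In a bounded hoop, every element is the sum of its double negation and a dense
element.

\begin{Lemma}\label{lma:dense}
Let $x$ be an element of a bounded hoop and let $d = \delta(x) \to x$. Then
$x = \delta(x) + d$ and $d$ is dense.
\end{Lemma}
\Proof
The first claim is $\DIV$ applied to $x \ge \delta(x)$. Since
$\lnot x + \delta(x) = 1 \ge x$, we have $\lnot x \ge d$ and so
$\lnot d \ge \delta(x)$. Then $\DIV$, $\N1$ and the first claim give
\begin{align*}
\lnot d = \delta(x) + (\delta(x) \to \lnot d)
        = \delta(x) + \lnot(\delta(x) + d)
        = \delta(x) + \lnot x = 1. \tag*{\Done}
\end{align*}

\begin{Definition}[\cite{AO-hoops}]
For a bounded hoop $\VH$, let $\theta$ be the congruence generated by the pairs
$(x, \delta(x))$ with $x \in H$. The quotient $\IR(\VH) = \VH/\theta$ is called
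the {\em involutive replica} of $\VH$.
\end{Definition}

\begin{Theorem}[Arthan \& Oliva]\label{thm:main}
In any bounded hoop $\VH$, the mapping $\delta$ preserves $0$, $1$, $+$ and
$\to$. There is an isomorphism $i : \im(\delta) \to \IR(\VH)$ such that
$i \circ \delta$ is the natural projection of $\VH$ onto $\IR(\VH)$.
\end{Theorem}
\Proof
The constants are preserved because $\lnot$ interchanges them.

\medskip\noindent
{\em Addition}: Put $s = \delta(x) + \delta(y)$, $z = \delta(s)$ and
$d = z \to s$. By Lemma~\ref{lma:dense}, $s = z + d$ and $d$ is dense.
Applying $\delta$ to $s \ge \delta(x)$ and $s \ge \delta(y)$ gives
$z \ge \delta(x)$ and $z \ge \delta(y)$. Hence $z + z \ge s$, which by $\RES$
says that $z \ge d$. As $z$ is a negation, $\DIV$ and $\N4$ give
\[
z = d + (d \to z) = d + z = s.
\]
But $z = \delta(x + y)$ by two uses of $\N3$, so
$\delta(x + y) = \delta(x) + \delta(y)$.

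\medskip\noindent
{\em Implication}: Put $w = x \to \delta(y) = \lnot(x + \lnot y)$. By
Lemma~\ref{lma:dense}, $y = \delta(y) + e$ with $e$ dense. As
$x + w + e \ge \delta(y) + e = y$ and $y \ge \delta(y)$, we have
\[
w + e \;\ge\; x \to y \;\ge\; w.
\]
By $\N4$ and $\N2$, $\delta$ sends both outer terms to $w$. So
$\delta(x \to y) = w$, and $w = \delta(x) \to \delta(y)$ by $\N3$ and $\N1$.

\medskip\noindent
{\em The replica}: We now know that $\delta(x) = \delta(y)$ defines a
congruence $\kappa$. It contains every pair $(x, \delta(x))$ by $\N2$, so
$\theta \subseteq \kappa$. Conversely, $x \mathrel{\kappa} y$ implies
$x \mathrel{\theta} \delta(x) = \delta(y) \mathrel{\theta} y$. Thus
$\theta = \kappa$, and $x/\theta \mapsto \delta(x)$ is an isomorphism from
$\IR(\VH)$ onto $\im(\delta)$. Take $i$ to be its inverse.
\Done

\medskip
Two of the finite pocrims in \cite{AO-hoops} show that divisibility does real
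work both in the lemma and in the step for addition.

\begin{Example}
The pocrim $\VP_4$ is the chain $0 < p < q < 1$ in which any two non-zero
elements have sum $1$. Here $\delta(q) \to q = p$ and $\lnot p = p$, so the
conclusion of Lemma~\ref{lma:dense} fails.

In the pocrim $\VQ_6$ of \cite[Example~5.2.1]{AO-hoops}, that conclusion holds
for every element. If we follow the step for addition with $x = y = q$, we find
$\delta(x) + \delta(y) = r$, $z = q$ and $d = p$. We still have $z \ge d$, but
$d + (d \to z) = r \ne z$, and $\delta$ does not preserve $+$.
\end{Example}

\subsection{Application: the de Morgan identity}

The identity from which \cite{AO-hoops} obtains Theorem~\ref{thm:main} is now a
consequence of it.

\begin{Theorem}[{\cite[Theorem~4.3.1]{AO-hoops}}]
Every bounded hoop satisfies $\lnot(x \to y) = \lnot\lnot x + \lnot y$.
\end{Theorem}
\Proof
We saw above that $\delta(x \to y) = \lnot(x + \lnot y)$. Negating this, and
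using $\N2$ and the preservation of $+$, we get
\begin{align*}
\lnot(x \to y) = \delta(x + \lnot y) = \delta(x) + \delta(\lnot y)
   = \delta(x) + \lnot y. \tag*{\Done}
\end{align*}

\subsection{Application: double negation translations}

Let $t(x_1, \ldots, x_n)$ be a term in $0$, $1$, $+$ and $\to$. Its Glivenko
translation is $\delta(t)$, its Gentzen translation is
$t(\delta(x_1), \ldots, \delta(x_n))$ and its Kolmogorov translation applies
$\delta$ at every subterm. As in \cite[Section~5.2]{AO-hoops}, the following is
immediate from the homomorphism theorem.

\begin{Theorem}
The three translations of $t$ take the same value under any assignment in a
bounded hoop. If $t = 0$ holds in all involutive hoops, this value is $0$.
\end{Theorem}
\Proof
The Glivenko and Gentzen translations agree because $\delta$ is a homomorphism.
Its image is a subalgebra which $\delta$ fixes pointwise, and so is an
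involutive hoop. The Gentzen translation evaluates $t$ in this subalgebra. This
gives the last claim, and it shows that the further occurrences of $\delta$ in
the Kolmogorov translation have no effect.
\Done

\section{Concluding Remarks}

The proof of Theorem~\ref{thm:main} invokes the hoop law in three places: twice
in Lemma~\ref{lma:dense} and once in the step for addition. For comparison, the
lemmas AA and MNA of \cite{AO-prover9}, which are preliminaries to the equation
for $\to$, already invoke it five times between them.

The step for addition also explains why contraction can be dispensed with. The
inequality $z + z \ge s$ holds in every bounded pocrim. In a Heyting algebra one
finishes by replacing $z + z$ with $z$. In a hoop, the second copy of $z$ is
needed only to supply the dense element $z \to s$, and by $\DIV$ and $\N4$ a
negation absorbs every dense element below it.

\end{document}
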